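\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem{case}{Case}
\newtheorem{subcase}{Case}[case]
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tE}{\widetilde{E}}

\begin{document}

\title{\bf\Large A short proof of the Ning--Zhang theorem on heavy subgraphs and Hamiltonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ning and Zhang proved that a 2-connected graph is Hamiltonian if its induced claws satisfy an Ore-type degree condition and its induced copies of $S$ satisfy a Fan-type degree condition, where $S$ is one of $P_6$, $Z_2$, $W$ and $N$. We give a short proof of this theorem from first principles. In a non-Hamiltonian graph we attach a path to a suitable cycle and grow a vertex set around each end of the path. One family of Hamilton paths then shows that one of the two sets has too few vertices of large degree. No closure operation and no structure theorem for claw-free graphs is needed.
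\end{abstract}

\section{Introduction}

All graphs below are finite and simple, and undefined terms are those of Bondy and Murty \cite{BM}.

A graph is \emph{$S$-free} if none of its induced subgraphs is a copy of $S$. The \emph{claw} is $K_{1,3}$, and $P_i$ is the path on $i$ vertices. The other small graphs we need arise from a triangle $C_3=a_1a_2a_3a_1$ by attaching disjoint pendant paths: a path of length $i$ at $a_1$ for $Z_i$; the edges $a_1b_1,a_2b_2$ for the \emph{bull} $B$; the edges $a_1b_1,a_2b_2,a_3b_3$ for the \emph{net} $N$; and the paths $a_1b_1c_1,a_2b_2$ for the \emph{wounded} $W$. They owe their importance to the following theorem.

\begin{theorem}[Bedrossian \cite{Be}]\label{thB}
For connected graphs $R,S\neq P_3$ of order at least $3$, all 2-connected graphs that are $R$-free and $S$-free are Hamiltonian exactly when one of $R,S$ is the claw and the other is $P_4,P_5,P_6,C_3,Z_1,Z_2,B,N$ or $W$.
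\end{theorem}

These subgraphs can be tolerated if they meet degree conditions modeled on those of Ore \cite{Or} and Fan \cite{Fa}. Let $G$ have $n$ vertices. A vertex is \emph{heavy} if its degree is at least $n/2$, and \emph{light} otherwise. The graph $G$ is \emph{$S$-o-heavy} if each induced copy of $S$ contains two nonadjacent vertices whose degrees in $G$ add up to at least $n$. It is \emph{$S$-f-heavy} if, whenever two vertices are at distance 2 in an induced copy of $S$, one of them is heavy in $G$. Li, Ryj\'a\v{c}ek, Wang and Zhang \cite{LRWZ} found the analogue of Theorem \ref{thB} for \emph{o}-heavy pairs. Ning and Zhang combined the two kinds of conditions.

\begin{theorem}[Ning and Zhang \cite{NZ}]\label{thM}
For each $S\in\{P_6,Z_2,W,N\}$, every 2-connected claw-o-heavy and $S$-f-heavy graph is Hamiltonian.
\end{theorem}

Theorem \ref{thM} is the main result of \cite{NZ}, and it quickly yields the following characterization.

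\begin{theorem}[Ning and Zhang \cite{NZ}]\label{thC}
For a connected graph $S\neq P_3$, all 2-connected claw-o-heavy and $S$-f-heavy graphs are Hamiltonian exactly when $S$ is $P_4,P_5,P_6,Z_1,Z_2,B,N$ or $W$. The same holds with claw-f-heavy in place of claw-o-heavy.
\end{theorem}

Indeed, claw-\emph{f}-heavy graphs are claw-\emph{o}-heavy, $P_4$- and $P_5$-\emph{f}-heavy graphs are $P_6$-\emph{f}-heavy, and $Z_1$- and $B$-\emph{f}-heavy graphs are $N$-\emph{f}-heavy. Necessity comes from Theorem \ref{thB}, since the \emph{f}-heavy condition is vacuous when $S$ is complete.

The proof of Theorem \ref{thM} in \cite{NZ} has ten claims and eleven subclaims. It also quotes five lemmas, including the results of \cite{LRWZ} on composed graphs and good pairs, and a theorem that longest cycles contain all heavy vertices. Two cases were later strengthened by another method: the case $S=N$ by Li and Ning \cite{LN}, and the case $S=P_6$ by Li, Ning and Zhang \cite{LNZ}. Those papers rely on the closure theorem of \v{C}ada \cite{Ca}, on Brousek's theorem \cite{Br} about minimal 2-connected non-Hamiltonian claw-free graphs, and on lemmas from \cite{NZL} that carry information from the closure back to the graph.

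Our aim is a short proof of all of Theorem \ref{thM} that uses none of these results. Like \cite{LRWZ,NZ}, we attach a path to a cycle and grow a set around each of its ends. The new point is to treat the three paths between these ends alike, and to grow both sets as far as possible \emph{before} looking for induced subgraphs. Each set then comes with three pendant vertices, so a shortest-path argument finds a claw or a net. This replaces the long analysis of distance layers in \cite{NZ}. The symmetry also lets one Hamilton path replace the good pairs and most of the separate cycle constructions.

Section 2 proves three elementary lemmas, Section 3 proves Theorem \ref{thM}, and Section 4 contains two remarks.

\section{Preliminaries}

An \emph{$(x,y)$-path} has ends $x$ and $y$; it is a single vertex if $x=y$. The subpath of a path $P$ between $x$ and $y$ is $P[x,y]$. Whenever $i,j,k$ occur together, $\{i,j,k\}=\{1,2,3\}$.

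For a graph $G$ on $n$ vertices, let $\tG$ be obtained by joining all nonadjacent pairs $x,y$ with $d(x)+d(y)\geq n$, and let $\tE=E(\tG)$. The symbol $d$ always means the degree in $G$. Note that the heavy vertices form a clique of $\tG$. The first lemma appears in \cite{LRWZ}, and its proof is Ore's classical argument.

\begin{lemma}\label{leO}
The vertex set of any cycle of $\tG$ is contained in a cycle of $G$.
\end{lemma}

\begin{proof}
Among the cycles of $\tG$ containing the given set, let $z_1z_2\ldots z_mz_1$ have the fewest edges outside $E(G)$. Suppose that $z_mz_1$ is such an edge. Then $z_1$ and $z_m$ have no common $G$-neighbor off the cycle, for we could insert it between them. Since $d(z_1)+d(z_m)\geq n$, the subsets $\{s:z_1z_{s+1}\in E(G)\}$ and $\{s:z_sz_m\in E(G)\}$ of $\{1,\ldots,m-1\}$ have total size at least $m$. So they share an element $s$, and the cycle $z_1\ldots z_sz_mz_{m-1}\ldots z_{s+1}z_1$ contradicts our choice.
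\end{proof}

The next lemma is a form of a well-known fact about connecting three vertices; see for instance \cite{SBZL}.

\begin{lemma}\label{leN}
Let $F$ be a connected claw-free graph with three vertices $s_1,s_2,s_3$ of degree $1$. Then $F$ contains an induced $N$. If the neighbor of $s_3$ has degree $2$, then $F$ also contains an induced $W$.
\end{lemma}

\begin{proof}
Let $P$ be a shortest $(s_1,s_2)$-path. It misses $s_3$; let $t_0t_1\ldots t_l$ be a shortest path from $V(P)$ to $t_l=s_3$. All neighbors of $t_1$ on $P$ are internal vertices of $P$. As there is no claw at $t_0$, the vertex $t_1$ is adjacent to a neighbor $t$ of $t_0$ on $P$. Hence $l\geq2$. As $t_2$ has no neighbor on $P$ and there is no claw at $t_1$, the neighbors of $t_1$ on $P$ form a clique, so they are just $t_0$ and $t$. Thus the two paths together induce the triangle $tt_0t_1$ with a nontrivial pendant path at each corner. This graph contains an induced $N$. If the neighbor of $s_3$ has degree 2, then it is not $t_1$, so $l\geq 3$ and we also get an induced $W$.
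\end{proof}

We now describe the sets to be grown. Let $H$ be a graph, let $X\subseteq V(H)$, and fix \emph{terminals} $x_1,x_2,x_3\in X$, not necessarily distinct. A vertex $z\in X$ has \emph{type $i$} if $X$ can be partitioned into an $(x_i,z)$-path and an $(x_j,x_k)$-path of $H$. A vertex may have several types. We call $X$ a \emph{junction} of $H$ if, for every $i$,
\begin{itemize}
\item[(J1)] $H[X]$ has a Hamilton $(x_j,x_k)$-path, and
\item[(J2)] every vertex of $X\setminus\{x_i\}$ has a type other than $i$.
\end{itemize}
A single vertex, taken as all three terminals, is a junction. The two conditions are a symmetric version of properties of the composed graphs of \cite{LRWZ}, and the two operations below are the 1- and 2-extensions of that paper.

\begin{lemma}\label{leJ}
Let $X$ be a junction of $H$ with terminals $x_1,x_2,x_3$. Let $x_1',x_2'\notin X$ be distinct vertices with $x_1x_1',x_2x_2'\in E(H)$.
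\begin{itemize}
\item[$(i)$] If $x_1'$ has a neighbor $z\in X\setminus\{x_1\}$, then $X\cup\{x_1'\}$ is a junction with terminals $x_1',x_2,x_3$.
\item[$(ii)$] If $x_1'x_2'\in E(H)$, then $X\cup\{x_1',x_2'\}$ is a junction with terminals $x_1',x_2',x_3$.
\end{itemize}
\end{lemma}

\begin{proof}
Prolong the old paths by $x_1x_1'$, and in $(ii)$ also by $x_2x_2'$. This shows that the vertices of $X$ keep their types. It also gives a Hamilton path of the enlarged set between its first two terminals, and in $(i)$ one between the first and the third. By (J1), each added vertex $x_i'$ has type $i$. Since $(ii)$ is symmetric in the indices 1 and 2, in both parts it remains to give $x_1$ a type other than 1, and to find a Hamilton path between the last two terminals.

In $(i)$ we may assume by (J2) that $z$ has type 2. Partition $X$ into an $(x_2,z)$-path $R$ and an $(x_1,x_3)$-path $R'$. In $(ii)$ let $R$ be the single vertex $x_2'$, and let $R'$ be a Hamilton $(x_1,x_3)$-path of $H[X]$. Either way, $Rx_1'$ runs from the second terminal to the first, and together with $R'$ it partitions the enlarged set. So $x_1$ has type 3, and $Rx_1'R'$ is the required Hamilton path.
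\end{proof}

\section{Proof of Theorem \ref{thM}}

Let $G$ be a counterexample on $n$ vertices. Some cycle of $G$ contains all heavy vertices (cf.\ \cite{BB,Sh}). This follows from Lemma \ref{leO} if there are at least three of them, and from 2-connectivity otherwise. Let $C$ be a longest such cycle, and let $c<n$ be its length. By Lemma \ref{leO},
\begin{equation}\label{max}
\text{no cycle of $\tG$ through all heavy vertices is longer than $C$.}
\end{equation}

Since $G$ is 2-connected, there is a path $Q_3=w_0w_1\ldots w_{r+1}$ with $r\geq1$ that meets $C$ exactly in its ends $u=w_0$ and $v=w_{r+1}$. Take a shortest one, so that $uv$ is its only possible chord in $G$. The vertices of $I=\{w_1,\ldots,w_r\}$ are light. Let $Q_1$ and $Q_2$ be the two $(u,v)$-paths in $C$.

Choose $x_i,y_i\in V(Q_i)$ for $i=1,2,3$ such that
\[
X=\bigcup_{i=1}^3V(Q_i[u,x_i])\qquad\text{and}\qquad Y=\bigcup_{i=1}^3V(Q_i[y_i,v])
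\]
are disjoint junctions of $\tG$, with terminals $x_1,x_2,x_3$ and $y_1,y_2,y_3$, and $|X|+|Y|$ is maximum. A choice exists, since $X=\{u\}$ and $Y=\{v\}$ qualify. Put $L_i=Q_i[x_i,y_i]$.

By (J1), Hamilton paths of $\tG[X]$ and $\tG[Y]$ combine with $L_j$ and $L_k$ into a cycle of $\tG$. This cycle contains all vertices of $C\cup Q_3$ except the internal vertices of $L_i$. For $i=3$, (\ref{max}) gives $L_3=Q_3$, that is, $x_3=u$ and $y_3=v$. For $i=1,2$, it shows that $L_i$ has an internal vertex.

Let $x_i'$ and $y_i'$ be the neighbors of $x_i$ and $y_i$ on $L_i$. They lie outside $X\cup Y$, and possibly $x_i'=y_i'$. Set
\[
X^*=X\cup\{x_1',x_2',x_3'\},\qquad Y^*=Y\cup\{y_1',y_2',y_3'\}.
\]
By symmetry, the next two claims also hold with $X$ and $Y$ interchanged.

\begin{claim}\label{cl1}
For each $i$, the only neighbor of $x_i'$ in $\tG[X^*]$ is $x_i$. Moreover, $x_1,x_2,x_3$ are distinct.
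\end{claim}

\begin{proof}
A further neighbor would let us enlarge $X$ by Lemma \ref{leJ}. If two terminals coincide, then $X=\{u\}$ by (J1). Then $G[X^*]$ is a claw whose end vertices are independent in $\tG$, although $G$ is claw-\emph{o}-heavy.
\end{proof}

So $L_1,L_2,L_3$ are pairwise disjoint. Call two vertices \emph{aligned} if some $L_i$ contains both.

\begin{claim}\label{cl2}
If $z\in X^*$ and $z'\in Y^*\cup I$ are not aligned, then $z\neq z'$ and $zz'\notin\tE$.
\end{claim}

\begin{proof}
Assign the type $i$ to $x_i'$ and to $y_i'$. By (J1) and the definition of types, if $z\in X^*$ has type $i$, then $X\cup\{x_i'\}$ splits into a $(z,x_i')$-path and an $(x_j,x_k)$-path of $\tG$. By (J2), each vertex of $X^*$ that is not on $L_i$ has a type other than $i$. Hence each vertex of $X^*$ has a type, and one whose only type is $i$ lies on $L_i$. The same statements hold for $Y^*$.

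First let $z'\in Y^*$. As $z$ and $z'$ are not aligned, we can choose a type $i$ of $z$ and a type $j\neq i$ of $z'$. The two splittings give four paths, which $L_1,L_2,L_3$ link up as follows:
\[
z\ \cdots\ x_i'\xrightarrow{\ L_i\ }y_i\ \cdots\ y_k\xrightarrow{\ L_k\ }x_k\ \cdots\ x_j\xrightarrow{\ L_j\ }y_j'\ \cdots\ z'.
\]
This is a path of $\tG$ with vertex set $V(C)\cup I$. So $z\neq z'$, and $zz'\notin\tE$ by (\ref{max}).

Now let $z'\in I$. Then $z$ is not aligned with $y_3'=w_r$ either, and the above path from $z$ to $y_3'$ ends with $w_1\ldots w_r$. Its part from $z$ to $z'$ contains $V(C)\cup\{w_1\}$, so (\ref{max}) applies again.
\end{proof}

\begin{claim}\label{cl3}
In one of the sets $X^*$ and $Y^*$, any two distinct vertices with degree sum at least $n$ are aligned.
\end{claim}

\begin{proof}
Otherwise take non-aligned pairs $z_1,z_2\in X^*$ and $z_1',z_2'\in Y^*$, each with degree sum at least $n$. Each $L_i$ contains at most one vertex of each pair. So, after exchanging $z_1'$ and $z_2'$ if necessary, neither $z_1,z_1'$ nor $z_2,z_2'$ are aligned. By Claim \ref{cl2} the four degrees add up to less than $2n$, a contradiction.
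\end{proof}

We may assume that $X^*$ is as in Claim \ref{cl3}. The aligned pairs in $X^*$ are the three disjoint edges $x_ix_i'$. Since $G$ is claw-\emph{o}-heavy, it follows that
\begin{equation}\label{light}
\text{$G[X^*]$ is claw-free and contains at most two heavy vertices.}
\end{equation}
Also, $G[X^*]$ is connected, and $x_1',x_2',x_3'$ have degree 1 in it by Claim \ref{cl1}.

As in \cite{NZ}, we use a short induced path at each of $u$ and $v$. Walking along $Q_1$ from $u$, let $p_2\neq u$ be the first vertex not adjacent to $u$ in $G$, and let $p_1$ precede it. Since $ux_1'\notin E(G)$ by Claim \ref{cl1}, these are internal vertices of $Q_1$ lying in $X^*$. Walking along $Q_2$ from $v$, define $q_1,q_2\in Y^*$ in the same way. Then $up_1p_2$ and $vq_1q_2$ are induced paths of $G$, and Claim \ref{cl2} gives
\begin{equation}\label{pq}
pq,\ pv,\ qu,\ pw,\ qw\notin\tE\quad\text{for all }p\in\{p_1,p_2\},\ q\in\{q_1,q_2\},\ w\in I.
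\end{equation}
It remains to bring in the hypothesis on $S$.

\begin{case}
$S=N$.
\end{case}

By Lemma \ref{leN}, $G[X^*]$ contains an induced net. Each of its disjoint pairs $\{a_1,b_2\}$, $\{a_2,b_3\}$, $\{a_3,b_1\}$ contains a heavy vertex, contrary to (\ref{light}).

\begin{case}
$S=Z_2$ or $S=W$.
\end{case}

\begin{subcase}
$uw_2\in E(G)$.
\end{subcase}

Here $w_2=v$ by the choice of $Q_3$. By (\ref{pq}), the set $\{u,v,w_1,p_1,p_2\}$ induces a $Z_2$, and adding $q_1$ gives an induced $W$. In both, $p_1$ is at distance 2 from the light vertex $w_1$. So $p_1$ is heavy, and likewise $q_1$ is heavy. Then $p_1q_1\in\tE$, contrary to (\ref{pq}).

\begin{subcase}
$uw_2\notin E(G)$.
\end{subcase}

Let $F=G[X^*\cup\{w_2\}]$. By Claim \ref{cl2}, every $\tG$-neighbor of $w_2$ in $X^*$ is $u$ or $w_1$. Hence $x_1',x_2',w_2$ have degree 1 in $F$, and $w_1=x_3'$ has degree 2. So $F$ is still claw-free. It also still contains at most two heavy vertices, because if $w_2$ is heavy, then only $u$ can be another one.

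If $S=W$, then Lemma \ref{leN} gives an induced $W$ in $F$. Each of its disjoint pairs $\{a_1,c_1\}$, $\{a_2,b_1\}$, $\{a_3,b_2\}$ contains a heavy vertex, a contradiction.

If $S=Z_2$, let $u_1,u_2\in X$ be the neighbors of $u$ on $C$. They are adjacent, as $F$ has no claw at $u$, so $\{u_1,u_2,u,w_1,w_2\}$ induces a $Z_2$. Since $w_1$ is light, both $u_1$ and $u_2$ are heavy. But they are not aligned, contrary to Claim \ref{cl3}.

\begin{case}
$S=P_6$.
\end{case}

Join $p_2p_1u$ to $vq_1q_2$ by the edge $uv$ if $uv\in E(G)$, and by $Q_3$ otherwise. By (\ref{pq}) we get an induced path of $G$ on at least six vertices. Its first six vertices show that $p_2$ or $u$ is heavy, and its last six show that $q_2$ or $v$ is heavy. As $p_2q_2,p_2v,q_2u\notin\tE$, both $u$ and $v$ are heavy. We refute this by a count adapted from \cite{LRWZ,NZ}.

By (\ref{max}), no neighbor of $u$ off $C$ is $\tG$-adjacent to either of the two vertices next to $u$ on $C$. As $G$ is claw-\emph{o}-heavy, these two vertices are adjacent in $\tG$, and the $G$-neighbors of $u$ off $C$ form a clique of $\tG$. The same holds at $v$. Hence skipping $u$ and $v$ turns $C$ into a cycle $C'$ of $\tG$. Let $K$ be the set of common $G$-neighbors of $u$ and $v$ off $C$. Then $\tG$ has a $(u,v)$-path $R$ with $m\geq\max\{|K|,1\}$ internal vertices, all off $C$: go through $K$, or take $Q_3$ if $K=\emptyset$.

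Write $Q_1=uz_1\ldots z_lv$, and put $A=\{s:uz_s\in\tE\}$ and $A'=\{t:vz_t\in\tE\}$. By Claim \ref{cl2}, $1\in A\setminus A'$ and $l\in A'\setminus A$. Let $a=\max A$. If $s\in A$, $t\in A'$ and $s<t$, then replacing $z_s\ldots z_t$ in $C'$ by $z_sRz_t$ gives a cycle of $\tG$ of length $c+m-(t-s-1)$. No heavy vertex is lost if $t=s+1$. None is lost if $s=a$ either, since $u$ is $\tG$-adjacent to all other heavy vertices. In these two situations (\ref{max}) forces $t>s+m$. Consequently $a+m<l$, and $A'$ avoids the $|A|+m$ indices in
\[
\{1\}\cup\{s+1:s\in A\}\cup\{a+2,\ldots,a+m\}.
\]
Thus $|A|+|A'|\leq l-m$, and the corresponding bound holds on $Q_2$. These two paths have $c-2$ internal vertices in all. Counting also the possible edge $uv$ and the neighbors off $C$, we obtain
\[
d(u)+d(v)\leq(c-2-2m)+2+(n-c+|K|)\leq n-m<n.
\]
This contradicts the fact that $u$ and $v$ are heavy, and Theorem \ref{thM} follows. \hfill$\Box$

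\section{Concluding Remarks}

Claims \ref{cl1}--\ref{cl3} do not use the hypothesis on $S$. With Lemma \ref{leN} they show that every 2-connected claw-\emph{o}-heavy non-Hamiltonian graph on $n$ vertices has an induced net in which two distinct vertices with degree sum at least $n$ must be the ends of a pendant edge. So the same argument reproves the theorem of \cite{LRWZ} on $N$-\emph{o}-heavy graphs and that of \cite{LN} on $N$-\emph{c}-heavy graphs. Graphs without such a net are called $N$-\emph{op}-heavy in \cite{SBZL}, where they are studied by means of the closure.

Ning and Zhang asked in \cite{NZ} whether Theorem \ref{thM} extends to $S=Z_3$ for graphs on at least ten vertices. Ning, Zhang and Li \cite{NZL} showed that it does, using the theorems of \v{C}ada and Brousek. That extension is not covered by our argument, and it would be interesting to have a direct proof of it as well.

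\end{document}
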